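# Locating the Boojum Energy in $\mathcal N=2$ Theory with Walls and Vortices

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine analytically where the binding energy of 1/4 BPS string-wall junctions (boojums) resides in $\mathcal N=2$ SQED at finite gauge coupling. The boojum charge density is shown to be negative at every point. For two flavors we prove that the binding energy splits into equal parts localized at the junctions, with an error bound uniform in the coupling. Far from the strings the charge per unit area is proportional to the Gaussian curvature of the wall, while the actual energy shows a surplus. We calculate the energy of an isolated boojum through order $r_f^{-4}$ in the infrared cutoff, and find the thick-wall profile of an arbitrary multi-boojum in closed form. For more flavors, the total charge equals the sum over junctions if and only if the string numbers form a concave sequence.

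## 1 Introduction

Gauge theories with eight supercharges contain domain walls on which flux tubes can end, much as strings end on D-branes [1, 2]. The first-order equations for these junctions reduce to a single "master equation," which can be solved at infinite gauge coupling [3]. At finite coupling a negative central charge appears. Sakai and Tong [4] interpreted it as a binding energy, $-4\pi\Delta m/g^2$ per junction, and called the junction a boojum.

Auzzi, Shifman and Yung [5] found that the energy of an isolated boojum is logarithmically divergent. They determined it up to an uncertainty of order $\Delta m/g^2$, the size of the binding energy itself. For two strings on opposite sides of the wall they described two possibilities. Either the energy deficit sits at the two junctions, or a comparable third deficit forms midway between them.

Arai, Blaschke and Eto [6, 7] returned to these questions. They recovered the Sakai–Tong charge from an approximate solution, and their numerical solutions support the first possibility. They also identified the wall shape approximately, and found numerically a Coulomb field near the string end inside a thick wall.

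Our aim is to settle the matter by proof, for all couplings and all string positions, and to calculate the distribution of the energy. We find the following.

(i) The boojum density is strictly negative everywhere. Its integral for any number of flavors is given by Eq. (14).

(ii) For two flavors the center of the wall is known exactly, Eq. (21). The boojum charge and the actual energy have power-law tails with explicit coefficients, Eqs. (22) and (27). The energy of an isolated boojum is given by Eq. (25).

(iii) For two flavors there is no third deficit. The localization bound (32) is uniform in the coupling. For three flavors a third domain of boojum charge does occur, and it can hold half of the total.

(iv) In the thick-wall regime of Ref. [5] the boojum density is the explicit function (36).

The treatment is classical and concerns BPS configurations only.

Section 2 collects the equations and a maximum principle. In Sect. 3 we find the sign and total value of the boojum charge. The energy of the wall-string system is calculated in Sect. 4. Section 5 deals with localization in multi-boojums and Sect. 6 with the thick wall. Section 7 summarizes the results.

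## 2 The bulk, the strings & the flat wall

We take $\mathcal N=2$ SQED with a Fayet–Iliopoulos parameter $\xi$ and $N\ge2$ flavors of real masses $m_1>\dots>m_N$. For $\tilde q=0$ and real $a$ the static energy density is

$$
\mathcal H=\frac{\vec B^2}{2g^2}+\frac{(\partial_ia)^2}{g^2}+|D_iq^A|^2+\frac{g^2}{8}\big(|q^A|^2-\xi\big)^2+\frac12|q^A|^2\big(a+\sqrt2m_A\big)^2,
$$

with $D_i=\partial_i-\frac i2A_i$. We measure lengths in units of $\ell_0=(2/g^2\xi)^{1/2}$ and energies in units of $1/(g^2\ell_0)$. We write $x=(x_1,x_2)$, $r=|x|$, $w=x_1+ix_2$, $z=x_3$ and $p_A=-2m_A\ell_0$.

As in Ref. [3], choose nonzero polynomials $P_A(w)$ of degrees $n_A$. Their zeros $x_j$ are the string positions. The substitution

$$
q^A=\sqrt\xi\,P_A\,e^{(p_Az-u)/2},\qquad a=\frac{u_z}{\sqrt2\,\ell_0},\qquad \vec A=\frac{(-\partial_2u,\ \partial_1u,\ 0)}{\ell_0}
$$

reduces the 1/4 BPS equations to

$$
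\nabla^2u=1-\rho,\qquad \rho=\rho[u]=\sum_A\rho_A,\qquad \rho_A=|P_A|^2e^{p_Az-u}. \tag{1}
$$

The first two terms of $\mathcal H$ become $\frac12(\nabla^2u)^2-\mu$, with $\mu$ defined below. The $D$ term becomes $\frac12(1-\rho)^2$, and the other two give $\nabla^2\rho+\rho\nabla^2u$. Hence

$$
\mathcal H=\nabla^2u+\nabla^2\rho-\mu,\qquad \mu=u_{zz}\nabla_\perp^2u-|\nabla_\perp u_z|^2. \tag{2}
$$

The term $-\mu$ is the boojum density, $-\sqrt2g^{-2}\partial_i(aB_i)$ in physical units.

Below, $C$ and $\delta$ denote positive constants. They and all error terms may depend on $p_A$ and $n_A$. They do not depend on the coefficients of the polynomials, unless we say that the polynomials are fixed.

Consider straight strings first. By Taubes' theorem [8] there is a unique smooth solution of

$$
\nabla_\perp^2u_A=B_A\equiv1-|P_A|^2e^{-u_A} \tag{3}
$$

for which $h_A=u_A-\ln|P_A|^2$ vanishes at infinity. The function $h_A$ is nonnegative and decays exponentially. Moreover, $0\le B_A\le1$ and $\int B_A\,d^2x=4\pi n_A$.

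We need these bounds uniformly in the positions. If $h$ is the one-vortex function, $\sum_jh\big((x-x_j)/\sqrt{n_A}\big)$ is a supersolution and bounds $h_A$ from above. The gradient of $u_A$ is bounded, being the planar Coulomb field of $B_A$. Therefore $P_Ae^{-u_A(x_0)/2}$ is bounded on the disc of radius 2 about any point $x_0$. Cauchy's estimates and interior elliptic estimates now give

$$
|\partial^\alpha B_A|\le C_\alpha e^{-\delta\sigma},\qquad |\partial^\alpha\nabla_\perp u_A|\le C_\alpha\,\sigma^{-1-|\alpha|},\qquad \sigma(x)\equiv1+\min_j|x-x_j|. \tag{4}
$$

The composite soliton is obtained by the standard barrier method. Put

$$
\underline u=\ln\sum_Ae^{u_A+p_Az},\qquad \underline\rho=\rho[\underline u].
$$

With the weights $\pi_A=e^{u_A+p_Az-\underline u}$ we have $\nabla^2\underline u\ge\sum\pi_AB_A=1-\underline\rho\ge0$. Thus $\underline u$ is a subharmonic subsolution of (1), and its gradient is bounded.

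Let $\bar u$ be $\ln2$ plus the average of $\underline u$ with a wide, smooth, radial kernel. Then $|\nabla^2\bar u|\le\frac12$ and $\ln2\le\bar u-\underline u\le C$. It follows that $\rho[\bar u]\le\frac12$, so $\bar u$ is a supersolution. Solving (1) on expanding balls gives a solution with

$$
0\le u-\underline u\le C. \tag{5}
$$

Its gradient is bounded, because $u-\bar u$ and its Laplacian are bounded. All higher derivatives are then bounded by the argument used for (4).

Most of our estimates come from one maximum principle. Let $c\ge\epsilon\underline\rho$ for some constant $\epsilon>0$. The positive function $\chi=\epsilon^{-1}+\bar u-\underline u$ is bounded together with its gradient, and

$$
(-\nabla^2+c)\chi\ge-\tfrac12+(1-\underline\rho)+\underline\rho=\tfrac12 .
$$

Call a positive function $\omega$ *slowly varying* if $|\nabla\omega|/\omega$ and $|\nabla^2\omega|/\omega$ are so small that $(-\nabla^2+c)(\omega\chi)\ge\omega/4$. Then, for $f$ bounded above and any constant $A\ge0$,

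$$
(-\nabla^2+c)f\le A\omega\ \ \text{wherever } f>0\qquad\Longrightarrow\qquad f\le CA\,\omega . \tag{6}
$$

To prove this, take the slowly varying function $\omega'=(M^2+r^2+z^2)^{1/2}$ with $M$ large. For $\tau>0$ the function $f-4A\omega\chi-\tau\omega'\chi$ tends to $-\infty$ at infinity. It has no positive maximum, since $-\nabla^2+c$ acting on it would be negative at such a point. Letting $\tau\to0$ gives (6).

The case $A=0$ is a comparison principle. A subsolution $v$ with $v-u$ bounded above lies below $u$, because $f=v-u$ obeys $\nabla^2f\ge\rho(1-e^{-f})$. Likewise, a supersolution $v$ with $u-v$ bounded above lies above $u$. In particular, boundedness of $u-\underline u$ fixes $u$ uniquely. This is the solution we study.

Now let $N=2$ and $\Delta m=m_1-m_2$. Label flavors 2 and 1 by $+$ and $-$. Shift $a$ so that $p_\pm=\pm m$, where $m=\ell_0\Delta m$. For $P_\pm=1$, uniqueness shows that $u$ is an even function $V(z)$. This is the flat wall:

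$$
V''=1-\nu,\qquad \nu=\nu_++\nu_-,\qquad \nu_\pm=e^{\pm mz-V},\qquad \theta_\pm\equiv\frac{m\pm V'}{2m}.
$$

By (5), $0\le V''<1$. Applying (6) to $V-\ln(2\cosh mz)$ with $\omega=1/\cosh\delta z$ shows that $V-m|z|$ decays exponentially. So do its derivatives.

Since $V''\le1$, integration of $(\ln\nu_\pm)'=\pm m-V'$ from $\pm\infty$ gives

$$
\nu_\pm\le\exp\big[-\tfrac12(m\mp V')^2\big]. \tag{7}
$$

With $\mathcal L=-\partial_z^2+\nu$, direct differentiation gives

$$
\mathcal L(\theta_\pm-\nu_\pm)=4m^2\theta_\mp^2\nu_\pm,\qquad \mathcal L\big(m^2-V'^2-V''\big)=2V''^2. \tag{8}
$$

By (6), therefore, $\theta_\pm\ge\nu_\pm$ and $V''\le m^2$.

The operator $\mathcal L$ is positive and invertible. Define an even, positive, exponentially decaying function $V_1$ and a number $\kappa(m)$ by

$$
\mathcal LV_1=V'',\qquad \kappa=\int V''V_1\,dz=\int\big(V_1'^2+\nu V_1^2\big)dz>0. \tag{9}
$$

By (8), $\mathcal L$ maps $V_1-\frac12(m^2-V'^2-V'')$ to $\nu V''$, which lies between $0$ and $\nu=\mathcal L1$. Hence

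$$
0\le V_1-\tfrac12\big(m^2-V'^2-V''\big)\le1,\qquad -m\le\kappa-\tfrac23m^3\le2m. \tag{10}
$$

The second estimate follows by integrating the first against $V''$. The regime of Ref. [5] is $m\gg1$. There $\kappa\simeq\frac23m^3$, and the wall has thickness $R=2m\ell_0=4\Delta m/g^2\xi$.

## 3 The boojum charge (sign and total value)

In this section $N$ is arbitrary. From now on at least one string is present.

For complex numbers $(\alpha,\beta)\ne(0,0)$ put $\partial_\zeta=\alpha(\partial_1-i\partial_2)+\beta\partial_z$, and let $\bar\partial_\zeta$ be the conjugate operator. Away from the strings $\partial_\zeta\bar\partial_\zeta\ln\rho_A=-\partial_\zeta\bar\partial_\zeta u$. Acting on (1) we get

$$
(-\nabla^2+\rho)\,\partial_\zeta\bar\partial_\zeta u=\sum_A\rho_A\,|\partial_\zeta\ln\rho_A|^2\ge0, \tag{11}
$$

and both sides are smooth across the strings. By (6), $\partial_\zeta\bar\partial_\zeta u\ge0$. Taubes obtained an inequality of this kind for the one-flavor vortex equations on $\mathbb C^2$ [9].

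If $\partial_\zeta\bar\partial_\zeta u$ vanished at one point, it would vanish identically by the strong maximum principle. Then (11) would give, for every $A$,

$$
\partial_\zeta\ln\rho_A=2\alpha P_A'/P_A+\beta p_A-\partial_\zeta u\equiv0 .
$$

The pole at a string forces $\alpha=0$. Subtracting the equations for two flavors then forces $\beta=0$.

Thus $\partial_\zeta\bar\partial_\zeta u$ is a positive definite Hermitian form in $(\alpha,\beta)$. Its diagonal entries are $\nabla_\perp^2u$ and $u_{zz}$, and its determinant is $\mu$. We conclude that

$$
B_3>0,\qquad \partial_3a>0,\qquad \mu>0\qquad\text{at every point.} \tag{12}
$$

The boojum density $-\mu$ is strictly negative, so there are no cancellations in its integral.

By (5) and (12), $u_z$ increases from $p_1$ to $p_N$ along each line parallel to the $z$ axis. For $p_1<p<p_N$ introduce the partial Legendre transform, a device familiar from complex analysis [10],

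$$
\psi_p(x)=\min_z\,[u(x,z)-pz].
$$

The minimum is at $u_z=p$, and differentiation gives $\nabla_\perp^2\psi_p=\mu/u_{zz}$ evaluated there. Changing variables from $z$ to $p$, we find the magnitude of the boojum charge per unit area,

$$
b(x)\equiv\int\mu\,dz=\int_{p_1}^{p_N}\nabla_\perp^2\psi_p\,dp. \tag{13}
$$

For fixed polynomials and $r\to\infty$, Eq. (5) gives

$$
\psi_p=\min_z\max_A\big[n_A\ln r^2+(p_A-p)z\big]+O(1)=\hat n(p)\ln r^2+O(1).
$$

Here $\hat n$ is the smallest concave function with $\hat n(p_A)\ge n_A$. Since $\nabla_\perp^2\psi_p>0$, the circular mean of $\psi_p$ is convex in $\ln r$, and its slope tends to $2\hat n(p)$. Gauss' theorem yields

$$
\int\mu\,d^3x=4\pi\int_{p_1}^{p_N}\hat n(p)\,dp. \tag{14}
$$

The integral on the right is the area of a Newton polygon. An area law of this type was found in Ref. [11] for intersecting vortex sheets, using the strong coupling limit.

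For $N=2$ the function $\hat n$ is linear, and (14) equals $4\pi m(n_++n_-)$. This is the value $4\pi\Delta m/g^2$ per junction of Refs. [4, 6]. For general $N$, summing that value over the junctions amounts to replacing $\hat n$ by the broken line through the points $(p_A,n_A)$. So *the sum over junctions is correct if and only if this broken line is concave.* Otherwise the binding is strictly stronger. In Sect. 5 we locate the extra charge in an example.

## 4 Energy of the wall-string system

We return to two flavors. For smooth functions $f_\pm(x)$ define

$$
U[f]=\tfrac12(f_++f_-)+V(s),\qquad s=z-Z,\qquad Z=\frac{f_--f_+}{2m},\qquad t=|\nabla_\perp Z|^2. \tag{15}
$$

With the flat-wall functions evaluated at $s$, one has

$$
\nabla^2U=(1+t)V''+\sum_\pm\theta_\pm\nabla_\perp^2f_\pm,\qquad \rho[U]=\sum_\pm\nu_\pm|P_\pm|^2e^{-f_\pm}. \tag{16}
$$

In this section $f_\pm=u_\pm$, the solutions of (3). Then $u_0=U[u_\pm]$ is the "global approximation" of Ref. [6]. We shall calculate its error $\varphi=u-u_0$, which is bounded by (5). From (16),

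$$
-\nabla^2\varphi+\rho_0\big(1-e^{-\varphi}\big)=tV''+\sum_\pm B_\pm(\theta_\pm-\nu_\pm),\qquad \rho_0=\nu-\sum_\pm B_\pm\nu_\pm . \tag{17}
$$

The right-hand side is nonnegative by (8). Therefore

$$
u\ge u_0. \tag{18}
$$

Use $(x,s)$ as coordinates, so that

$$
\nabla^2=(1+t)\partial_s^2+\partial_i\partial_i-2(\partial_iZ)\partial_i\partial_s-(\nabla_\perp^2Z)\partial_s,\qquad i=1,2 .
$$

Write $f=\mathcal O_k$ if $|\partial_x^\alpha\partial_s^lf|\le C_{\alpha l}\,\sigma^{-k-|\alpha|}e^{-\delta|s|}$ for all $\alpha$ and $l$. For functions of $x$ alone the exponential is omitted. We claim that if $f$ and its derivatives are bounded, then

$$
-\nabla^2f+\rho_0\,G(f)=\mathcal O_k\quad\Longrightarrow\quad f=\mathcal O_k,\qquad G(f)=f\ \text{ or }\ 1-e^{-f}. \tag{19}
$$

To see this, use the weights

$$
\omega_k=\frac1{\cosh\delta s}\sum_j\big(M^2+|x-x_j|^2\big)^{-k/2}.
$$

They are comparable to $\sigma^{-k}e^{-\delta|s|}$. They vary slowly for a fixed small $\delta$ and large $M=M(k)$. Both $\rho_0G(f)/f$ and $\rho_0G'(f)$ are at least $\epsilon\underline\rho$ for some $\epsilon>0$. So (6), applied to $\pm f$, gives $|f|\le C\omega_k$. Interior elliptic estimates extend this bound to all derivatives of $f$.

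Suppose now that $\partial_x^\gamma f$ and all its derivatives are $O(\omega_{k+|\gamma|})$ for $|\gamma|<|\alpha|$. Apply $\partial_x^\alpha$ to the equation. By (4), each $x$ derivative falling on a coefficient gains a factor $1/\sigma$. Hence $(-\nabla^2+\rho_0G'(f))\,\partial_x^\alpha f$ and all its derivatives are $O(\omega_{k+|\alpha|})$. Equation (6) and the interior estimates close the induction, proving (19).

The source in (17) is $\mathcal O_2$, so $\varphi=\mathcal O_2$. It follows that $(-\nabla^2+\rho_0)\varphi=tV''+\mathcal O_4$. By (9), $tV_1(s)$ satisfies the same relation. A second use of (19) gives

$$
u=u_0+t\,V_1(s)+\mathcal O_4. \tag{20}
$$

The first consequence concerns the wall position. Since $\varphi$ decays in $s$, it does not affect the zeroth and first moments of $u_{zz}$. Thus, at every $x$ and every coupling,

$$
\frac{\int z\,\partial_3a\,dz}{\int\partial_3a\,dz}=Z(x)=\frac{u_-(x)-u_+(x)}{2m}. \tag{21}
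$$

The identification made approximately in Ref. [7] is exact for the center of the wall charge, even inside the string cores.

Next we find the boojum charge per unit area. Equation (2) can be written as $\mu=\partial_z(u_z\nabla_\perp^2u)-\frac12\nabla_\perp^2u_z^2$. Integration over $z$ gives

$$
b=m(B_++B_-)+\nabla_\perp^2W,
$$

$$
W=\tfrac12\int(m^2-u_z^2)\,dz=\text{const}+\int\big(V''\varphi-\tfrac12\varphi_s^2\big)ds=\text{const}+\kappa t+\mathcal O_4 .
$$

Away from the strings $Z$ is harmonic up to exponentially small terms, so $\nabla_\perp^2t=-4\det(\partial_i\partial_jZ)$ to this accuracy. In terms of the Gaussian curvature $K$ of the surface $z=Z(x)$,

$$
b=\kappa\nabla_\perp^2t+O(\sigma^{-6})=-4\kappa K+O(\sigma^{-6}). \tag{22}
$$

For a single string $Z\simeq-m^{-1}\ln r$, and $b\simeq4\kappa/(m^2r^4)$.

Now consider the full energy. Equation (2) is equivalent to

$$
\mathcal H=\nabla_\perp^2\Gamma+\partial_z\big(u_z-u_z\nabla_\perp^2u+\rho_z\big),\qquad \Gamma=u+\tfrac12u_z^2+\rho .
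$$

The same combination $\Gamma$ enters the Kähler potential of Ref. [12]. As $z\to\pm\infty$ it approaches $\Gamma_\pm=u_\pm-B_\pm\pm mz+1+\frac12m^2$. Put

$$
Q=\int_Z^\infty(\Gamma-\Gamma_+)\,dz+\int_{-\infty}^Z(\Gamma-\Gamma_-)\,dz,\qquad \beta=B_+-B_-=-2m\nabla_\perp^2Z .
$$

Let $\epsilon_\pm=B_\pm-\nabla_\perp^2B_\pm$ be the energy densities of the straight strings. Integrating $\Gamma_\pm$ explicitly, we obtain

$$
\int_{z_-}^{z_+}\mathcal H\,dz=2m+z_+\epsilon_+-z_-\epsilon_--m(B_++B_-)+\nabla_\perp^2\big(mZ^2+\beta Z+Q\big). \tag{23}
$$

The only terms omitted are exponentially small in the distances from the end faces $z_\pm$ to the wall.

Substitute $u=u_0+\varphi$ in $Q$. Apart from terms proportional to $B_\pm$, the part linear in $\varphi$ is $\int(1-V''-\nu)\varphi\,ds=0$. Therefore

$$
Q=\text{const}+\int\Big[\tfrac12\varphi_s^2+\nu\big(e^{-\varphi}-1+\varphi\big)\Big]ds+O(e^{-\delta\sigma})=\text{const}+\frac\kappa2\,t^2+\mathcal O_6. \tag{24}
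$$

For an isolated boojum take $P_+=w$ and $P_-=1$, and integrate (23) over $r<r_f$. The last term becomes a boundary term,

$$
-4\pi Z(r_f)-\frac{4\pi\kappa}{m^4r_f^4}+O(r_f^{-6}).
$$

We restore physical units, with $T_{\rm w}=\xi\Delta m$ and $T_{\rm s}=2\pi\xi$, and drop the exponentially small part of the string tension outside the cylinder. The energy is

$$
E=T_{\rm w}\pi r_f^2+T_{\rm s}\ell+\frac{2\pi\xi}{\Delta m}\ln\frac{r_f}{r_*}-\frac{4\pi\Delta m}{g^2}\left[1+\frac{\kappa}{m^5}\frac{\ell_0^4}{r_f^4}+O\Big(\frac{\ell_0^6}{r_f^6}\Big)\right]. \tag{25}
$$

Here $\ell$ is the string length measured from the wall center (21) on the axis. The scale $r_*=\ell_0e^{u_+(0)/2}$ is a property of the ordinary vortex alone: near its axis $|q|\simeq\sqrt\xi\,r/r_*$.

The logarithm is that of Ref. [5], but no uncertainty remains. The second and third terms add up to $T_{\rm s}L$, where $L$ is measured from the wall center at the rim. By (20), the surfaces $a=0$ and $|q^1|=|q^2|$ both approach $z=Z$ there. Either of them therefore gives the same finite term.

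## 5 Localization in multi-boojums

The question in Ref. [5] concerns a deficit in the actual energy. To isolate it, we subtract the energies of the strings and of the wall from (23):

$$
\mathcal D(x)=\lim_{z_\pm\to\pm\infty}\left[\int_{z_-}^{z_+}\mathcal H\,dz-\epsilon_+(z_+-Z)-\epsilon_-(Z-z_-)\right]-2m\big[1+t+(\nabla_\perp^2Z)^2\big].
$$

The term $2mt$ is the sum of the two equal world-volume energies, scalar and gauge, of Ref. [5]. The last term lives in the string cores and amounts to a choice of cutoff in the world-volume logarithm. Equation (23) gives the exact identity

$$
\mathcal D=-m(B_++B_-)+\nabla_\perp\cdot\big(\nabla_\perp Q+2\beta\nabla_\perp Z\big). \tag{26}
$$

For harmonic $Z$ one has $\nabla_\perp^2t^2=4t\nabla_\perp^2t\ge0$. Hence, by (24),

$$
\mathcal D=2\kappa\,t\,\nabla_\perp^2t+O(\sigma^{-8}). \tag{27}
$$

Far from the strings the leading term is a *surplus*. For one string it equals $8\kappa/(m^4r^6)$.

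Take a string with no other string closer than $2r$. Gauss' theorem applied to (26) gives

$$
\int_{|x-x_j|<r}\mathcal D\,d^2x=-4\pi m+O(r^{-4}), \tag{28}
$$

uniformly in the positions of the other strings. Each junction carries its own deficit $4\pi\Delta m/g^2$.

For the boojum-antiboojum pair at distance $d$ we have $P_\pm=w\mp d/2$. Equations (22) and (27) become

$$
b=\frac{16\kappa\,d^2|w|^2}{m^2\,|w^2-d^2/4|^4}+O(\sigma^{-6}),\qquad \mathcal D=\frac{32\kappa\,d^4|w|^2}{m^4\,|w^2-d^2/4|^6}+O(\sigma^{-8}). \tag{29}
$$

Both leading terms vanish at the midpoint. At large $d$ the central disc $|w|<d/4$ holds a boojum charge of order $d^{-2}$ and an energy surplus of order $d^{-4}$. The third deficit contemplated in Ref. [5] does not exist. The first possibility, attributed there to Tong, holds at every coupling.

The constants in these estimates depend on $m$, while the case of interest is $m\gg1$. We now derive a bound on the boojum charge whose constant, written $C_n$, depends only on the number of strings $n=n_++n_-$.

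Let $\lambda=M(m+1/m)$, with $M$ to be chosen. Define $f_\pm$ by replacing each factor $|x-x_j|^2$ in $\ln|P_\pm|^2$ with $|x-x_j|^2+\lambda^2$. In this argument $Z$, $s$ and $t$ refer to these $f_\pm$. Put

$$
\omega=\sum_j\frac1{|x-x_j|^2+\lambda^2}\le\frac n{\lambda^2}.
$$

Then $0\le\nabla_\perp^2f_\pm\le4\omega$ and $t\le n\omega/m^2$. Since $V''\le m^2$, Eq. (16) gives

$$
\nabla^2U\le V''+(n+4)\omega,\qquad \rho[U]\le\nu .
$$

Consequently $U+v$ is a supersolution provided that

$$
-\nabla^2v+\nu\big(1-e^{-v}\big)\ge(n+4)\,\omega. \tag{30}
$$

Take $v=2(n+4)\,\omega\,\chi_1(s)$, where $\chi_1=1+V_1$ obeys $\mathcal L\chi_1=1$. Using $1-e^{-v}\ge v-v^2/2$, we see that the left-hand side of (30) is at least $2(n+4)\,\omega\,(1-\mathcal E)$, where

$$
\mathcal E=t|\chi_1''|+\Big(2\frac{|\nabla\omega|}{\omega}|\nabla Z|+|\nabla^2Z|\Big)|\chi_1'|+\frac{|\nabla^2\omega|}{\omega}\chi_1+(n+4)\,\omega\,\nu\chi_1^2 .
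$$

The transverse factors satisfy

$$
\frac{|\nabla\omega|}{\omega}\le\frac2\lambda,\qquad \frac{|\nabla^2\omega|}{\omega}\le\frac4{\lambda^2},\qquad |\nabla Z|\le\frac n{m\lambda},\qquad |\nabla^2Z|\le\frac{2n}{m\lambda^2}.
$$

By (10), $\chi_1\le2+m(m-|V'|)$. So $\chi_1$ and $|\chi_1''|=|\nu\chi_1-1|$ are at most $2+m^2$. Together with (7), the same bound shows that $\nu\chi_1^2$ is at most an absolute constant times $1+m^2$. Finally, $\chi_1''=\nu V_1-V''$ is a difference of two nonnegative functions, each with integral $2m$, so $|\chi_1'|\le2m$.

Altogether $\mathcal E\le C_n/M^2$ for all $m$. We fix $M=M(n)$ so that $\mathcal E\le\frac12$, and (30) holds.

We now have $u_0\le u\le U[f]+v$, with $v\le C_n\lambda^2\omega$. The Legendre transform of (15) is linear in $f_\pm$:

$$
\min_z\,(U[f]-pz)=\sum_\pm\frac{m\pm p}{2m}f_\pm+c_p,\qquad c_p=\min_s\,(V-ps).
$$

Since $u_\pm\ge\ln|P_\pm|^2$, it follows that

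$$
0\le\psi_p-c_p-\sum_\pm\frac{m\pm p}{2m}\ln|P_\pm|^2\le C_n\sum_j\ln\Big(1+\frac{\lambda^2}{|x-x_j|^2}\Big).
$$

Multiply by $\nabla_\perp^2\eta$, where $\eta(x)$ is any smooth function of compact support, and integrate over $x$ and $p$. By (13),

$$
\left|\frac1{4\pi m}\int\eta\,b\,d^2x-\sum_j\eta(x_j)\right|\le C_n\sum_j\int|\nabla_\perp^2\eta|\,\ln\Big(1+\frac{\lambda^2}{|x-x_j|^2}\Big)d^2x. \tag{31}
$$

Because $b>0$, the charge in a disc of radius $r$ lies between its values for two smooth cutoffs, varying on $[r/2,r]$ and on $[r,3r/2]$. Let $E_j(r)$ be the boojum charge within distance $r$ of the $j$-th string, with no other string closer than $2r$. In physical units (31) gives

$$
\left|\frac{E_j(r)}{-4\pi\Delta m/g^2}-1\right|\le C_n\left(\frac{R+1/\Delta m}{r}\right)^2\qquad\text{for all } g,\ \xi,\ \Delta m. \tag{32}
$$

At any coupling, the charge is localized within a distance of the order of the wall thickness.

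The situation changes with three flavors. Take $p_1=-p_3$, $p_2=0$ and $(P_1,P_2,P_3)=(w,\Lambda,w)$ with $\Lambda\gg1$. This is the configuration $(1,0,1)$ in the notation of Ref. [12]. Two strings pull two walls apart, and the walls merge at $r\sim\Lambda$. The two junctions account for a charge $4\pi p_3$, whereas (14) gives $8\pi p_3$.

To find the missing half, put $\vartheta=|p|/p_3$. By (5), for $r\ge1$,

$$
\psi_p=2\vartheta\ln r+2(1-\vartheta)\ln\max(r,\Lambda)+O(1),
$$

uniformly in $\Lambda$ and $p$. The function $\psi_p$ is radial by uniqueness, and it is convex in $\ln r$. Let $1\ll M\le\sqrt\Lambda$. Convexity fixes its slope at $r=M$, $\Lambda/M$ and $M\Lambda$ to be $2\vartheta$, $2\vartheta$ and $2$, up to $O(1/\ln M)$. Then (13) gives

$$
\int_{r<M}b\,d^2x=4\pi p_3+O\Big(\frac1{\ln M}\Big),\qquad \int_{\Lambda/M<r<M\Lambda}b\,d^2x=4\pi p_3+O\Big(\frac1{\ln M}\Big). \tag{33}
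$$

Half of the boojum charge lies on the ring where the walls merge, arbitrarily far from both strings.

## 6 The boojum inside a thick wall

We now find the full three-dimensional profile of the boojum density for two flavors as $m\to\infty$. The string positions are held fixed in units of $R$.

Put $(x,z)=m(y,y_3)$ and $P_\pm(w)=\Pi_\pm(w/m)$, with fixed polynomials $\Pi_\pm$. Let $\gamma_\pm(y)=\ln|\Pi_\pm|^2$ and $\phi=u-V(z)$. In this section $\nabla$ refers to $(y,y_3)$. Equation (1) becomes

$$
\nabla^2\phi=m^2\sum_\pm\nu_\pm(my_3)\big(1-e^{\gamma_\pm-\phi}\big). \tag{34}
$$

We first need the limit of the coefficients. Since $V'(z)\le\max(z,0)$, Eq. (7) gives $\nu_+\le e^{-\eta^2m^2/2}$ for $y_3\le1-\eta$ and $0<\eta\le1$. The mirror statement holds for $\nu_-$. Thus $V''\to1$ and $\theta_\pm\to\frac12(1\pm y_3)$ in the slab $|y_3|<1$.

The same bounds show that $\int_m^\infty(1-\nu)\,dz=m-V'(m)=\int_0^m\nu\,dz$ stays bounded. As $\nu_\pm$ are monotonic, $\nu_\pm\to1$ uniformly for $\pm y_3\ge1+\eta$.

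Let $\Phi$ be the harmonic function in the slab given by the Poisson integral of the boundary values $\gamma_\pm$ at $y_3=\pm1$. We show that $\phi\to\Phi$, uniformly on compact subsets of the open slab.

For the lower bound, (18) and the convexity of $V$ give

$$
\phi\ge\theta_+u_++\theta_-u_-\ge\theta_+\gamma_++\theta_-\gamma_- ,
$$

with $\theta_\pm$ evaluated at $z$. In the narrower slab $|y_3|\le1-\eta$ we have $\nabla^2\phi\le m^2\nu=o(1)$, and $\phi$ grows at most logarithmically in $y$. Hence $\phi$ is at least the Poisson integral of $\theta_+\gamma_++\theta_-\gamma_-$ for that slab, up to $o(1)$. Letting $m\to\infty$ and then $\eta\to0$ gives $\liminf\phi\ge\Phi$.

For the upper bound, fix $\tau>0$ and write $\langle y\rangle=(1+|y|^2)^{1/2}$. Smooth the logarithms in $\gamma_\pm$ by adding $\tau^2$ to each $|y-y_j|^2$. Then cut them off at large $|y|$, where $\tau\langle y\rangle$ dominates. This gives smooth functions $\tilde\gamma_\pm$ of compact support with $\tilde\gamma_\pm+\tau\langle y\rangle\ge\gamma_\pm$.

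Their Poisson integral $H$ tends to $\Phi$ as $\tau\to0$, by dominated convergence. Extend $H$ to all of space as a bounded function with bounded derivatives through third order, in such a way that $H\ge\tilde\gamma_\pm-\tau$ for $\pm y_3\ge1$. Set

$$
\Psi=H+\tau\big[\langle y\rangle+k(y_3)\big],
$$

where $k\ge3$ is smooth, constant at large $|y_3|$, and has $k''=-4$ on $[-2,2]$. Since $\nabla^2\langle y\rangle\le2$, for small enough $\eta$ we have

$$
\nabla^2\Psi\le-\tau\quad(|y_3|\le1+\eta),\qquad \Psi\ge\gamma_\pm+\tau\quad(\pm y_3\ge1-\eta).
$$

In addition, $\nabla^2\Psi$ and $\gamma_\pm-\Psi$ are bounded above everywhere, independently of $m$.

The right-hand side of (34), evaluated on $\Psi$, is therefore at least $-o(1)$ everywhere. It tends to $+\infty$ uniformly for $|y_3|\ge1+\eta$. So $\Psi$ is a supersolution for large $m$. Since $\phi\le\max(u_+,u_-)+C$, the difference $\phi-\Psi$ is bounded above, and comparison gives $\phi\le\Psi$. Letting $\tau\to0$ gives $\limsup\phi\le\Phi$.

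Inside the slab the coefficients in (34) and their derivatives vanish faster than any power of $1/m$. By elliptic estimates, the convergence $\phi\to\Phi$ therefore holds with two derivatives. From (2) we get, on compact subsets of the slab,

$$
m^2\mu\ \longrightarrow\ \nabla_\perp^2\Phi=4\pi\sum_j\mathcal P(y-y_j,\pm y_3),\qquad \mathcal P(y,y_3)=\int\frac{d^2k}{(2\pi)^2}\,e^{ik\cdot y}\,\frac{\sinh|k|(1+y_3)}{\sinh2|k|}. \tag{35}
$$

Here $\mathcal P$ is the Poisson kernel of the slab. The sign is that of the side on which the $j$-th string lies.

Extend the limit by zero outside the slab. Its integral is $4\pi n$. By (12) and (14), $m^2\mu$ is positive and has the same integral for every $m$. No charge is left over for the faces of the slab or for infinity. Thus (35) holds in $L^1(\mathbb R^3)$, and it gives the limiting charge in any region.

Expand $1/\sinh2|k|$ in exponentials and restore physical units. Each string contributes the density

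$$
\mathcal H_{\rm boojum}=-\xi\sum_{l=-\infty}^{\infty}\frac{h+2lR}{\big[r^2+(h+2lR)^2\big]^{3/2}},\qquad 0<h<R. \tag{36}
$$

Here $r$ is the distance from the string axis, and $h$ is the depth below the face on which the string ends. The $l=0$ term corresponds to the Coulomb field seen numerically in Ref. [7]. The other terms are its images in the two faces. The contributions of different strings simply add, even when they overlap.

The integral of the Fourier transform of $\mathcal P$ over $y_3$ is

$$
\frac{\tanh|k|}{|k|}=\sum_{l=1,3,\dots}\frac2{k^2+(l\pi/2)^2}.
$$

Hence the fraction of the charge of one boojum lying farther than $r$ from its axis is

$$
\frac{8r}{\pi R}\sum_{l=1,3,\dots}\frac1l\,K_1\Big(\frac{l\pi r}R\Big), \tag{37}
$$

where $K_1$ is the modified Bessel function. For $r\ll R$ this is approximately $1-2r/R$. The boojum charge therefore fills a region of size $R$, and a vanishing fraction of it lies in the string core. In particular, the length $R$ in (32) cannot be replaced by a parametrically smaller one.

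The tail (22) carries a fraction $\simeq\frac23(\ell_0/r)^2$ of the charge. This vanishes in the present limit, consistently with the exponential decay of (37).

## 7 Conclusions

We have determined how the binding energy of 1/4 BPS wall-string junctions in $\mathcal N=2$ SQED is distributed at finite coupling. The boojum density is negative at every point, and its integral is fixed by the concave envelope of the string numbers.

With two flavors the center of the wall is given exactly by two planar vortex solutions. This fixes the argument of the logarithm and the finite term in the energy of an isolated boojum. The first power correction follows as well. One constant $\kappa(m)$, defined by the flat wall, controls this correction, the $r^{-4}$ tail of the boojum charge and the $r^{-6}$ tail of the energy.

The alternative posed in Ref. [5] is decided in favor of localization at the junctions. This holds for the central charge and for the actual energy deficit. For the central charge the bound is uniform in the coupling, and in the thick-wall limit the whole profile is the image sum (36).

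Localization at the junctions does not extend to all configurations with more flavors. In the three-flavor example of Sect. 5, half of the charge is stored on the ring where two bent walls merge.
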